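# An exact, energy-independent Peierls substitution without gap conditions, with the optimal number of bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iftimie and Purice described the spectrum of a periodic elliptic operator in a weak magnetic field, in any compact energy interval, by an energy-dependent matrix symbol of unspecified size. Their result determines the spectrum only as a set. In the same setting we construct an energy-independent symbol whose lattice quantization is unitarily equivalent to the operator in the energy window. Spectral types, multiplicities and the dynamics for all times are therefore reproduced exactly. No gap, band isolation, slow variation, time-reversal symmetry or bundle triviality is assumed. We also find the sharp bound on the matrix size in every dimension.

## 1. Setting and results

### 1.1. Setting

Let $\Gamma\subset\mathbb R^d$ be a lattice with elementary cell $E$ and dual lattice $\Gamma^*$. Put $\mathcal K=L^2(E)$ and $\mathbb T=\mathbb R^d/\Gamma^*$, with normalized measure. We write $BC^\infty$ for the smooth functions bounded with all derivatives, and $S^m$ for the Hörmander class $S^m_{1,0}$, with its increasing seminorms $\|\cdot\|_{S^m,l}$. The magnetic Weyl quantization is

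$$\mathrm{Op}^A(p)u(x)=(2\pi)^{-d}\iint e^{i\xi\cdot(x-y)}e^{-i\int_{[x,y]}A}\,p\big(\tfrac{x+y}2,\xi\big)u(y)\,dy\,d\xi .$$

We assume the following, for $\epsilon$ near $0$.

* $B_\epsilon$ is a bounded family of real closed 2-forms in $BC^\infty$, and $B_\epsilon\to B_0=0$ in $BC^\infty$.
* $p_\epsilon$ is a bounded family of real symbols in $S^m$, $m>0$, and $p_\epsilon\to p_0$ in $S^m$. The symbol $p_0$ is $\Gamma$-periodic in $x$, and $p_0\ge C^{-1}|\xi|^m$ for large $|\xi|$.
* The background field $B^\circ$ is smooth, real, closed and $\Gamma$-periodic. Its fluxes through the 2-faces of $E$ lie in $2\pi\mathbb Z$. Rational fluxes reduce to this case by passing to a sublattice.

Choose vector potentials $A^\circ,A_\epsilon$ with polynomially bounded derivatives, with $A_0=0$. Set

$$H_\epsilon=\mathrm{Op}^{A^\circ+A_\epsilon}(p_\epsilon),\qquad \Lambda_\epsilon(x,y)=e^{-i\int_{[x,y]}A_\epsilon},\qquad \delta_l(\epsilon)=\|B_\epsilon\|_{C^l}+\|p_\epsilon-p_0\|_{S^m,l}.$$

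For $B^\circ=0$ this is the setting of [IP], whose symbol $p_\epsilon(y,y,\eta)$ is our $p_\epsilon$.

Let $h(x,\xi)$ be an $N\times N$ symbol in $BC^\infty$ that is $\Gamma^*$-periodic in $\xi$. Its *Peierls quantization* is the operator on $\ell^2(\Gamma;\mathbb C^N)$ with matrix

$$\mathrm{Op}^\epsilon_\Gamma(h)_{\alpha\beta}=\Lambda_\epsilon(\alpha,\beta)\int_{\mathbb T}e^{i\xi\cdot(\alpha-\beta)}h\big(\tfrac{\alpha+\beta}2,\xi\big)\,d\xi .$$

This is the action of $\mathrm{Op}^{A_\epsilon}(h)$ on square-summable Dirac combs, as used in [IP].

Let $H(k)$, $k\in\mathbb T$, be the Floquet fibres of $H_0$, acting in $\mathcal K$. Their eigenvalues $\lambda_1(k)\le\lambda_2(k)\le\cdots$ are the Bloch bands.

### 1.2. Previous results

**Arbitrary energy windows.** The main theorem of Iftimie and Purice [IP] states the following. For every compact interval $I$ there are an integer $N$ and $N\times N$ symbols $E^{-+}_{\epsilon,\lambda}$ such that, for small $\epsilon$ and $\lambda\in I$,

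$$\lambda\in\sigma(H_\epsilon)\iff 0\in\sigma\big(\mathrm{Op}^\epsilon_\Gamma(E^{-+}_{\epsilon,\lambda})\big).\tag{1}$$

It extends the Grushin reductions of Helffer–Sjöstrand [HS] and Gérard–Martinez–Sjöstrand [GMS]. The dependence on $\lambda$ is nonlinear, and $N$ comes from a compactness argument.

**Energy-independent reductions.** The known results need assumptions on the bands.

* For a spectral island separated by gaps and having a localized Wannier basis, Cornean–Iftimie–Purice [CIP] prove unitary equivalence with a magnetic matrix, extending [HS, N1].
* For a family of bands isolated at every $k$ and slowly varying fields, [PST, DL, FT] construct effective Hamiltonians on almost invariant subspaces.
* Cornean–Helffer–Purice [CHP2, CHP3] remove slow variation and bundle triviality. They still require an isolated family. Their errors are $O(\epsilon^2)$ for the spectrum and $O(\epsilon)$ for the evolution.

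**Number of orbitals at $\epsilon=0$.** For an island of $n$ bands and $d\le3$, Auckly–Kuchment [AK] show that $n+1$ functions suffice. For metals in $d\le3$, Cornean–Gontier–Levitt–Monaco [CGLM] span $n$ entire bands by $n+1$ orthonormal Wannier functions, or $n+2$ for interior bands. They assume time-reversal symmetry and conditions on the crossing sets.

### 1.3. New results

Let $I=[a,b]$, and let $\lambda_{j+1},\dots,\lambda_{j+\nu}$ be the bands whose ranges meet $I$. We assume $\nu\ge1$; otherwise $I$ lies in a gap. These bands *touch below* if $j\geq1$ and $\lambda_j(k)=\lambda_{j+1}(k)$ for some $k$. They *touch above* if $\lambda_{j+\nu}(k)=\lambda_{j+\nu+1}(k)$ for some $k$. Put

$$r=\lfloor (d-1)/2\rfloor$$

and define $N_*$ as follows.

| Case | Condition | $N_*$ |
|---|---|---|
| (G) | all $\nu$ bands lie entirely in $I$ | $\nu+\lfloor d/2\rfloor$ |
| (M1) | not (G), and they touch on at most one side | $\nu+r$ |
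| (M2) | they touch on both sides | $\nu+2r$ |

**Theorem 1.** *There are an open interval $J\supset I$, an integer $N\le N_*$ and $\epsilon_0>0$ with the following property. For $|\epsilon|\le\epsilon_0$ there are an isometry $W_\epsilon:\ell^2(\Gamma;\mathbb C^N)\to L^2(\mathbb R^d)$ and a Hermitian $N\times N$ symbol $h_\epsilon\in BC^\infty$, $\Gamma^*$-periodic in $\xi$, such that, with $M_\epsilon=\mathrm{Op}^\epsilon_\Gamma(h_\epsilon)$:*

1. *For every bounded Borel function $f$ vanishing outside $J$,*
$$f(H_\epsilon)=W_\epsilon f(M_\epsilon)W_\epsilon^*.\tag{2}$$
2. *For every $n$, $\|\langle x-\gamma\rangle^nW_\epsilon(\delta_\gamma\otimes z)\|_{L^2}\le C_n|z|$, uniformly in $\epsilon$, $\gamma\in\Gamma$ and $z\in\mathbb C^N$. The map $W_0$ intertwines lattice shifts with the (magnetic) translations of $H_0$.*
3. *The symbol $h_\epsilon$ does not depend on the gauge $A_\epsilon$, and $h_0$ does not depend on $x$. For every $n$ there are $C,l$ with $\|h_\epsilon-h_0\|_{C^n}\le C\delta_l(\epsilon)$.*
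4. *If $B_\epsilon$ and $p_\epsilon$ are $\Gamma$-periodic, then $h_\epsilon$ does not depend on $x$.*
5. *If $B_\epsilon=\epsilon B$ and $p_\epsilon=p_0+\epsilon p'$, then $h_\epsilon$ has a complete asymptotic expansion in powers of $\epsilon$ in $BC^\infty$.*

Theorem 1 gives (1) with the affine symbol

$$E^{-+}_{\epsilon,\lambda}=\lambda-h_\epsilon .$$

It also shows that the parts of $H_\epsilon$ and $M_\epsilon$ in $J$ are unitarily equivalent. In particular,

$$e^{-itH_\epsilon}u=W_\epsilon e^{-itM_\epsilon}W_\epsilon^*u\qquad\text{for all }t\in\mathbb R,\ u\in\operatorname{Ran}1_J(H_\epsilon).$$

We deduce Theorem 1 from two results. An *$N$-band model* on a bounded open interval $J$ is a smooth family of isometries $w(k):\mathbb C^N\to\mathcal K$ together with a smooth family of Hermitian matrices $h(k)$, $k\in\mathbb T$, such that

$$f(H(k))=w(k)f(h(k))w(k)^*\tag{3}$$

for all bounded Borel $f$ vanishing outside $J$. By the Floquet transform, statements 1–3 at $\epsilon=0$ amount to an $N$-band model.

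**Theorem 2 (optimal size).**

* *(a) There is an $N$-band model on a neighbourhood of $I$ with $N\le N_*$.*
* *(b) Every model on a neighbourhood of $I$ has $N\ge\nu$.*
* *(c) For every $d\ge1$, every $\nu\ge1$ and each of the three cases, there are $H_0$ and $I$ for which every such model has $N\ge N_*$. One can take $B^\circ=0$ and $p_0\in|\xi|^2+3+S^{-\infty}$.*

Thus the bound in Theorem 1 cannot be lowered in this class of operators. We do not claim sharpness within the subclass $-\Delta+V$. Case (G) of Theorem 2 is classical bundle theory, as in [AK]; the new cases are (M1) and (M2).

For $d=1$ the minimal size is always $\nu$. For $d=2$ it is $\nu$, except in case (G) with nonzero total Chern number, where it is $\nu+1$. Indeed, in case (G) a $\nu$-band model is just a trivialization of the Bloch bundle. So in two dimensions, a window that meets one band without covering it has an exact *scalar* Peierls Hamiltonian, whatever the crossings or Chern number of that band.

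The second result lifts every model to nonzero field. It also allows slowly varying potentials of order one, such as $v(\epsilon x)$, which the hypotheses of [IP] exclude. Let $v_\epsilon$ be a bounded family of real functions in $BC^\infty(\mathbb R^d)$ with $|v_\epsilon|\le\rho$ and $\nabla v_\epsilon\to\nabla v_0=0$ in $BC^\infty$. From now on, add $\|\nabla v_\epsilon\|_{C^l}$ to $\delta_l(\epsilon)$.

**Theorem 3 (exact lifting).** *Let $(w,h)$ be an $N$-band model on $J$, and let $I'$ be a compact interval with $I'+[-\rho,\rho]\subset J$. For small $\epsilon$ there are an isometry $W_\epsilon$, localized as in Theorem 1, and a gauge-independent Hermitian $N\times N$ symbol $h_\epsilon$, $\Gamma^*$-periodic in $\xi$, such that*

$$f(H_\epsilon+v_\epsilon)=W_\epsilon\, f\big(\mathrm{Op}^\epsilon_\Gamma(h_\epsilon)\big)\,W_\epsilon^*$$

*for all bounded Borel $f$ vanishing outside $I'$. For every $n$ there are $C,l$ with*

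$$\|h_\epsilon(x,\xi)-h(\xi)-v_\epsilon(x)\|_{C^n}\le C\delta_l(\epsilon).$$

*If $v_\epsilon=0$, statements 2–5 of Theorem 1 hold.*

Theorem 1 follows from Theorems 2(a) and 3: take $v_\epsilon=0$, $\rho=0$, and $I'$ containing $I$ in its interior.

**Sources of ideas.** Section 2 is a form of gauge-covariant perturbation theory [N2, CIP]. Keeping the states in a window and modifying the others is the "frozen window" idea of [SMV]; see also [CGLM, CHP1]. Lemma 6 is related to Toms's rank comparison results [T]. The step that makes the magnetic reduction exact is in Section 3.

### 1.4. Results used without proof

Besides elementary Floquet theory and Chern classes, we use the following facts. The first three hold for $B=dA\in BC^\infty$ and are from [MP, IMP1, IMP2].

**(F1)** The map $\mathrm{Op}^A$ is injective. For $e\in BC^\infty(\mathbb R^{2d})$, $\|\mathrm{Op}^A(e)\|\le C_B\|e\|_{C^{l}}$ for some $l=l(d)$.

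**(F2)** For $p\in S^m$ and $q\in S^{m'}$, the operators preserve the Schwartz space, and $\mathrm{Op}^A(p)\mathrm{Op}^A(q)=\mathrm{Op}^A(p\sharp^Bq)$. Here, as an oscillatory integral,

$$p\sharp^Bq(x,\xi)=\pi^{-2d}\!\int e^{-2i(\eta\cdot z-\zeta\cdot y)}\omega^B(x,y,z)\,p(x-y,\xi-\eta)\,q(x-z,\xi-\zeta)\,dy\,d\eta\,dz\,d\zeta .$$

The factor $\omega^B$ is $e^{-i\,\mathrm{flux}}$, for the flux of $B$ through the suitably oriented triangle with vertices $x-y+z$, $x-y-z$, $x+y-z$.

**(F3)** Let $p\in S^m$, $m>0$, be real with $p\ge C^{-1}|\xi|^m$ for large $|\xi|$. Then $\mathrm{Op}^A(p)$ is essentially self-adjoint on the Schwartz space and bounded below. Its resolvents have the form $\mathrm{Op}^A(q)$ with $q\in S^{-m}$.

**(T1)** A connected noncompact smooth $d$-manifold has the homotopy type of a CW complex of dimension at most $d-1$ [Ph, §1].

**(T2)** The space of complex $n\times N$ matrices of maximal rank is $2|N-n|$-connected. Hence a rank $n$ complex bundle over a CW complex of dimension at most $2|N-n|+1$ receives a bundle map of everywhere maximal rank from the trivial bundle $\mathbb C^N$ [St].

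## 2. A calculus of magnetic matrices

Throughout, $\epsilon_0$ is decreased finitely many times, and constants are uniform in $|\epsilon|\le\epsilon_0$.

Let $F_\epsilon(x,y,z)$ be the flux of $B_\epsilon$ through the triangle $(x,y,z)$. Stokes' theorem and an affine parametrization of the triangle give

$$\Lambda_\epsilon(x,y)\Lambda_\epsilon(y,z)=e^{-iF_\epsilon(x,y,z)}\Lambda_\epsilon(x,z),\qquad |\partial^\mu F_\epsilon|\le C_\mu\|B_\epsilon\|_{C^{|\mu|}}\langle x-y\rangle\langle y-z\rangle.\tag{4}$$

For a matrix $T=(T_{\alpha\beta})_{\alpha,\beta\in\Gamma}$ of operators between two Hilbert spaces, put

$$|T|_n=\sup_{\alpha,\beta}\langle\alpha-\beta\rangle^n\|T_{\alpha\beta}\|.$$

Then $\|T\|\le C|T|_{d+1}$ and $|ST|_n\le C_n|S|_{n+d+1}|T|_{n+d+1}$.

A *Bloch symbol* is a norm-smooth operator-valued function $t(s,k)$ on $[-\rho,\rho]\times\mathbb T$. If $\rho=0$, the variable $s$ is absent. Define

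$$\hat t_\gamma(s)=\int_{\mathbb T}e^{ik\cdot\gamma}t(s,k)\,dk,\qquad s_{\alpha\beta}=v_\epsilon\big(\tfrac{\alpha+\beta}2\big),\qquad Q_\epsilon(t)_{\alpha\beta}=\Lambda_\epsilon(\alpha,\beta)\,\hat t_{\alpha-\beta}(s_{\alpha\beta}).$$

Then $Q_\epsilon(1)=1$, $Q_\epsilon(t^*)=Q_\epsilon(t)^*$ and $|Q_\epsilon(t)|_n\le C_n\|t\|_{C^n}$. We write $T_\epsilon\sim t$ if for every $n$ there are $C,l$ with

$$|T_\epsilon-Q_\epsilon(t)|_n\le C\delta_l(\epsilon).$$

**Lemma 4.**

* *(a) The relation $\sim$ respects sums, adjoints and products.*
* *(b) If $T_\epsilon\sim t$, both are self-adjoint, and $f\in C^\infty(\mathbb R)$, then $f(T_\epsilon)\sim f(t)$.*
* *(c) If $T_\epsilon\sim t$ and $t$ is pointwise invertible, then $T_\epsilon$ is invertible for small $\epsilon$, and $T_\epsilon^{-1}\sim t^{-1}$.*

*Proof.* (a) By (4), the $(\alpha,\beta)$ entry of $Q_\epsilon(t)Q_\epsilon(t')-Q_\epsilon(tt')$ is $\Lambda_\epsilon(\alpha,\beta)$ times

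$$\sum_\gamma\Big[e^{-iF_\epsilon(\alpha,\gamma,\beta)}\hat t_{\alpha-\gamma}(s_{\alpha\gamma})\hat t'_{\gamma-\beta}(s_{\gamma\beta})-\hat t_{\alpha-\gamma}(s_{\alpha\beta})\hat t'_{\gamma-\beta}(s_{\alpha\beta})\Big].$$

The flux and the differences between the $s$-arguments are at most $C\delta_0(\epsilon)\langle\alpha-\gamma\rangle\langle\gamma-\beta\rangle$. Therefore

$$|Q_\epsilon(t)Q_\epsilon(t')-Q_\epsilon(tt')|_n\le C_n\delta_0(\epsilon)\|t\|_{C^{n+d+3}}\|t'\|_{C^{n+d+3}}.\tag{5}$$

This proves the statement for products. Sums and adjoints are immediate.

(b) The $T_\epsilon$ are uniformly bounded, so we may assume $f\in C_c^\infty$. For $\vartheta\in\mathbb T$, let $T^\vartheta=(e^{i\vartheta\cdot(\alpha-\beta)}T_{\alpha\beta})$, a unitary conjugate of $T$. All $\vartheta$-derivatives of $T_\epsilon^\vartheta$ are uniformly bounded. By Duhamel's formula, the derivatives of order $n$ of $(e^{i\tau T_\epsilon})^\vartheta=e^{i\tau T_\epsilon^\vartheta}$ have norm $O(\langle\tau\rangle^n)$. Taking matrix entries gives

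$$|e^{i\tau T_\epsilon}|_n\le C_n\langle\tau\rangle^n.$$

In the same way, $\|e^{i\tau t}\|_{C^n}\le C_n\langle\tau\rangle^n$. Next,

$$e^{i\tau T_\epsilon}=Q_\epsilon(e^{i\tau t})+i\int_0^\tau e^{i(\tau-\sigma)T_\epsilon}D_\epsilon(\sigma)\,d\sigma,\qquad D_\epsilon(\sigma)=T_\epsilon Q_\epsilon(e^{i\sigma t})-Q_\epsilon(te^{i\sigma t}).\tag{6}$$

By (5), for every $n$ there are $C,l$ with $|D_\epsilon(\sigma)|_n\le C\delta_l(\epsilon)\langle\sigma\rangle^l$. Integrating (6) against the Fourier transform of $f$ proves (b).

(c) Both $S_\epsilon=T_\epsilon Q_\epsilon(t^{-1})$ and $Q_\epsilon(t^{-1})T_\epsilon$ are $\sim1$, so they tend to $1$ in norm. Hence $T_\epsilon$ is invertible. Its inverse is $Q_\epsilon(t^{-1})f(S_\epsilon^*S_\epsilon)S_\epsilon^*$, where $f$ is smooth and $f(y)=1/y$ near $1$. Apply (a) and (b). ∎

We now place the resolvent in this calculus. For a generator $\gamma$ of $\Gamma$, write $A^\circ(\cdot+\gamma)-A^\circ=d\varphi_\gamma$ and put

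$$\mathsf T_\gamma u(x)=e^{-i\varphi_\gamma(x)}u(x+\gamma).$$

By the flux condition these operators commute, so they generate a unitary representation $\mathsf T$ of $\Gamma$. It satisfies

$$\mathsf T_\gamma\mathrm{Op}^{A^\circ}(e)\mathsf T_\gamma^{-1}=\mathrm{Op}^{A^\circ}(e(\cdot+\gamma,\cdot)).$$

Define the unitary $U_\epsilon:L^2(\mathbb R^d)\to\ell^2(\Gamma;\mathcal K)$ by

$$(U_\epsilon u)_\alpha(x)=\Lambda_\epsilon(\alpha,\alpha+x)(\mathsf T_\alpha u)(x),\qquad x\in E.$$

Fix $c$ with $H_0+c\ge\rho+1$. Then $U_0(H_0+c)^{-1}U_0^*$ is a convolution on $\Gamma$, with Fourier transform $R(k)=(H(k)+c)^{-1}$.

**Lemma 5.** *The family $R(k)$ is norm-smooth and compact. For small $\epsilon$, $H_\epsilon+v_\epsilon+c$ is invertible, and*

$$R_\epsilon:=U_\epsilon(H_\epsilon+v_\epsilon+c)^{-1}U_\epsilon^*\sim(H(k)+s+c)^{-1}.$$

*Proof.* For $e\in BC^\infty(\mathbb R^{2d})$, put $[e]_\epsilon=U_\epsilon\mathrm{Op}^{A^\circ+A_\epsilon}(e)U_\epsilon^*$.

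*Step 1: decay at $\epsilon=0$.* We have $[x_i,\mathrm{Op}^{A^\circ}(e)]=i\,\mathrm{Op}^{A^\circ}(\partial_{\xi_i}e)$. Any operator $S$ with $S=1_{\alpha+E}S1_{\beta+E}$ satisfies $\|[x_i,S]\|\ge(|\alpha_i-\beta_i|-C)\|S\|$. Iterating and using (F1) gives, for some $l=l(n)$,

$$|[e]_0|_n\le C_n\|e\|_{C^{l}}.\tag{7}$$

By (F3), $(H_0+c)^{-1}=\mathrm{Op}^{A^\circ}(q)$ with $q\in S^{-m}$. This symbol is periodic, by injectivity of the quantization. The entries of $[q]_0$ are compact, being localizations of a pseudodifferential operator of negative order. With (7), this shows that $R(k)$ is smooth and compact.

*Step 2: extracting the Peierls phase.* The distribution kernel of $\mathrm{Op}^{A^\circ+A_\epsilon}(e)$ is $\Lambda_\epsilon$ times that of $\mathrm{Op}^{A^\circ}(e)$. By (4), the $(\alpha,\beta)$ entry of $[e]_\epsilon$ is obtained from that of $[e]_0$ by multiplying its kernel by $\Lambda_\epsilon(\alpha,\beta)\Omega_{\alpha\beta}(x,y)$, where

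$$\Omega_{\alpha\beta}(x,y)=\exp\big(-iF_\epsilon(\alpha,\alpha+x,\beta+y)-iF_\epsilon(\alpha,\beta+y,\beta)\big).$$

Let $\Omega$ be any smooth function on a fixed neighbourhood of $\overline E\times\overline E$. Multiplying a kernel by $\Omega$ increases the operator norm by a factor at most $C\|\Omega\|_{C^{2d+1}}$. To see this, cut off $\Omega$ and write it as a Fourier integral of the products $e^{i\eta\cdot x}e^{i\zeta\cdot y}$.

On that neighbourhood, (4) gives $\|\Omega_{\alpha\beta}-1\|_{C^{2d+1}}\le C\delta_{2d+1}(\epsilon)\langle\alpha-\beta\rangle^{2d+1}$. Writing $\circ$ for the entrywise product, we obtain from (7)

$$\big|[e]_\epsilon-\Lambda_\epsilon\circ[e]_0\big|_n\le C_n\delta_{2d+1}(\epsilon)\|e\|_{C^{l}}\tag{8}$$

for some $l=l(n)$. In particular $[q]_\epsilon\sim R$.

*Step 3: the parametrix error.* Put $e_\epsilon=(p_\epsilon+c)\sharp^{B^\circ+B_\epsilon}q-1$. Since $(p_0+c)\sharp^{B^\circ}q=1$, the symbol $e_\epsilon$ is the oscillatory integral in (F2) with amplitude

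$$\omega^{B^\circ}\Big[\omega^{B_\epsilon}\,(p_\epsilon-p_0)(x-y,\xi-\eta)+(\omega^{B_\epsilon}-1)\,(p_0+c)(x-y,\xi-\eta)\Big]q(x-z,\xi-\zeta).$$

Take a derivative of order $l_1$ in $(x,y,z)$ and $l_2$ in $(\xi,\eta,\zeta)$. By (4), its analogue for $B^\circ$, and Peetre's inequality, the result is bounded by

$$C\delta_{l_1+l_2}(\epsilon)\,(\langle y\rangle\langle z\rangle)^{l_1+1}\langle\eta\rangle^m\langle\zeta\rangle^m .$$

To estimate $n$ derivatives of $e_\epsilon$, first integrate by parts in $y,z$ to gain $(\langle\eta\rangle\langle\zeta\rangle)^{-2n_1}$, with $2n_1>m+d$. Then integrate by parts in $\eta,\zeta$ to gain $(\langle y\rangle\langle z\rangle)^{-2n_2}$, with $2n_2>n+4n_1+d+1$. The integral now converges absolutely, and $\|e_\epsilon\|_{C^n}\le C\delta_l(\epsilon)$ for some $l$. By (7) and (8), $[e_\epsilon]_\epsilon\sim0$.

*Step 4: inversion.* The operator $U_\epsilon v_\epsilon U_\epsilon^*$ is diagonal, with entries $v_\epsilon(\alpha)+O(\|\nabla v_\epsilon\|_\infty)$, so it is $\sim s$. With $\mathrm{Op}=\mathrm{Op}^{A^\circ+A_\epsilon}$,

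$$(H_\epsilon+v_\epsilon+c)\mathrm{Op}(q)=1+\mathrm{Op}(e_\epsilon)+v_\epsilon\mathrm{Op}(q).$$

This holds on Schwartz functions and extends to $L^2$ by closedness. After conjugation by $U_\epsilon$, the right side is $\sim1+sR$, which is invertible because $\rho\|R\|<1$. By Lemma 4(c), the right side is invertible for small $\epsilon$. So the self-adjoint operator $H_\epsilon+v_\epsilon+c$ is onto, hence invertible, and

$$R_\epsilon\sim R(1+sR)^{-1}=(H(k)+s+c)^{-1}.\qquad\blacksquare$$

**Reduction to bounded operators.** Given a bounded interval $J$, take $c$ so large that also $-c<\inf J$, and take $b_*>\sup J$. Let $\phi$ be smooth and nondecreasing, with $\phi(t)=t$ for $t\le b_*$ and $\phi(t)=b_*+1$ for large $t$. Define $\Phi(y)=\phi(1/y-c)$ for $y>0$, and $\Phi(y)=b_*+1$ for $y\le0$. This function is smooth, so

$$K_\epsilon:=\Phi(R_\epsilon)\sim\kappa(s,k):=\phi(H(k)+s).\tag{9}$$

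For $f$ vanishing outside $J$, the spectral theorem gives

$$f(K_\epsilon)=U_\epsilon f(H_\epsilon+v_\epsilon)U_\epsilon^*,\qquad f(\kappa)=f(H(k)+s).\tag{10}$$

## 3. Proof of Theorem 3

We drop the index $\epsilon$ from operators. Let $J'=\{t:t+[-\rho,\rho]\subset J\}$, and put $g(s,k)=h(k)+s$. By (3) and (10),

$$f(\kappa)=wf(g)w^*\qquad\text{if $f$ vanishes outside }J'.\tag{11}$$

Choose a compact interval $I''\subset J'$ whose interior contains $I'$. Choose real functions $\chi\in C_c^\infty(J')$ and $\psi\in C_c^\infty(\operatorname{int}I'')$ with $\chi=1$ on $I''$ and $\psi=1$ on $I'$.

Let $P=1_{I''}(K)$. This projection need not belong to the calculus. It enters only through the identities $\chi(K)P=P$ and $\psi(K)P=\psi(K)$.

**Step 1: an isometry whose range contains $\operatorname{Ran}P$.** Put

$$\widetilde W=Q_\epsilon(w),\qquad Z=1-(1-\widetilde W\widetilde W^*)\chi(K).$$

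By (11), $(1-ww^*)\chi(\kappa)=0$. Hence $Z\sim1$. For small $\epsilon$ we may therefore define

$$Y=Z^{-1}\widetilde W,\qquad W=Y(Y^*Y)^{-1/2}.$$

By Lemma 4, $W$ is an isometry and $W\sim w$. Since $ZP=\widetilde W\widetilde W^*P$, we have $P=Y\widetilde W^*P$. Thus $\operatorname{Ran}P\subset\operatorname{Ran}Y=\operatorname{Ran}W$, that is,

$$WW^*P=P.\tag{12}$$

**Step 2: the effective operator.** Define the self-adjoint operators

$$M^{\rm c}=W^*KW,\qquad G=1-W^*\chi(K)W,\qquad M=M^{\rm c}+G\big(Q_\epsilon(g)-M^{\rm c}\big)G .$$

We have $M^{\rm c}\sim w^*\kappa w$ and $G\sim1-\chi(g)$. Applying (11) to $\chi(t)$ and to $t\chi(t)$ gives

$$w^*\kappa w\,\chi(g)=w^*\kappa\chi(\kappa)w=g\chi(g).$$

So $\chi(g)$ annihilates $g-w^*\kappa w$ on both sides, and therefore

$$M\sim g.\tag{13}$$

By (12), $GW^*P=0$ and $M^{\rm c}W^*P=W^*KP$. Thus the partial isometry $V=W^*P$ satisfies $MV=VK$. Its final projection $P'=W^*PW$ consequently commutes with $M$, and

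$$f(M)P'=W^*f(K)PW\qquad\text{for all bounded Borel }f.\tag{14}$$

**Step 3: there is no spurious spectrum.** By (14), (13), Lemma 4 and (11),

$$\psi(M)(1-P')=\psi(M)-W^*\psi(K)W\ \sim\ \psi(g)-w^*\psi(\kappa)w=0 .$$

For small $\epsilon$, this operator has norm less than $1$. Now

$$1_{I'}(M)(1-P')=1_{I'}(M)\,\psi(M)(1-P')$$

is an orthogonal projection of norm less than $1$, so it vanishes.

For $f$ vanishing outside $I'$, (14) now gives $f(M)=W^*f(K)W$. By (12), $Wf(M)W^*=f(K)$. In view of (10), the required identity holds with $W_\epsilon=U_\epsilon^*W$.

The localization estimate follows from the uniform bounds on $|W|_n$. If $v_\epsilon=0$, then at $\epsilon=0$ all $\delta_l$ vanish. Hence $W=Q_0(w)$, which commutes with shifts.

**Step 4: the symbol.** Choose a real $\theta\in C_c^\infty(\mathbb R^d)$ with $\sum_{\gamma\in\Gamma}\theta(\cdot-\gamma)=1$ and $\theta=0$ on $\Gamma\setminus\{0\}$. Define

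$$h_\epsilon(x,\xi)=\sum_{\alpha,\beta}\theta\big(x-\tfrac{\alpha+\beta}2\big)\,\overline{\Lambda_\epsilon(\alpha,\beta)}\,M_{\alpha\beta}\,e^{-i\xi\cdot(\alpha-\beta)}.\tag{15}$$

This symbol is Hermitian, periodic in $\xi$, and in $BC^\infty$. For fixed $\alpha-\beta$, the midpoints form one coset of $\Gamma$. Hence $\mathrm{Op}^\epsilon_\Gamma(h_\epsilon)=M$.

Replacing $M$ by $Q_\epsilon(g)$ in (15) gives $h(\xi)+\sum_\alpha\theta(x-\alpha)v_\epsilon(\alpha)$. This differs from $h(\xi)+v_\epsilon(x)$ by $O(\|\nabla v_\epsilon\|_{C^n})$ in $C^n$. The estimate on $h_\epsilon$ now follows from (13).

**Step 5: the remaining properties.** The operator $M$ was built from $[q]_\epsilon$, $[e_\epsilon]_\epsilon$, $U_\epsilon v_\epsilon U_\epsilon^*$ and operators $Q_\epsilon(t)$. We used only finitely many sums, products, adjoints and smooth functions of self-adjoint operators.

*Gauge independence.* Replacing $A_\epsilon$ by $A_\epsilon+d\varphi$ conjugates each building block by the diagonal unitary $e^{i\varphi(\alpha)}$. The same then holds for $M$, and (15) is unchanged.

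*Periodic data.* Let $v_\epsilon=0$, and let $B_\epsilon,p_\epsilon$ be periodic. Consider the rapidly decaying matrices $T$ for which $\overline{\Lambda_\epsilon}\circ T$ depends only on $\alpha-\beta$. All the building blocks are of this form, because $q$ and $e_\epsilon$ are periodic and $\Omega_{\alpha\beta}$ depends only on $\alpha-\beta$. By (4), the property is preserved by products and adjoints. By polynomial approximation, it is preserved by functional calculus. So $M$ has it, and (15) does not depend on $x$.

*Expansion.* Let $v_\epsilon=0$, $B_\epsilon=\epsilon B$ and $p_\epsilon=p_0+\epsilon p'$. Call $T_\epsilon$ *expandable* if $\overline{\Lambda_\epsilon}\circ T_\epsilon$ has an asymptotic power series in all the norms $|\cdot|_n$.

Every flux factor now has the form $e^{-i\epsilon F}$. By (4), its Taylor coefficients and remainders grow only polynomially in the side lengths of the triangles. Insert these Taylor expansions into the formula for a matrix product and into Steps 2 and 3 of Lemma 5. The same estimates show that products of expandable families are expandable, and that $[q]_\epsilon$ and $[e_\epsilon]_\epsilon$ are expandable.

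Finally, suppose $T_\epsilon\sim t$ is self-adjoint and expandable. In (6), $D_\epsilon(\sigma)$ is expandable with zero constant term, and its coefficients and remainders grow polynomially in $\sigma$. Thus (6) turns an expansion of $e^{i\tau T_\epsilon}$ modulo $O(\epsilon^n)$, with polynomial bounds in $\tau$, into one modulo $O(\epsilon^{n+1})$. By induction and Fourier inversion, $f(T_\epsilon)$ is expandable for smooth $f$. Hence $M$ is expandable, and (15) gives statement 5. ∎

## 4. Construction of small models

### 4.1. Two lemmas

Let $L(k)$, $k\in\mathbb T$, be a smooth family of bounded self-adjoint operators on $\mathcal K$ such that $L(k)-c_L$ is compact for some constant $c_L$. Its min-max values $\mu_1(k)\le\mu_2(k)\le\dots\le c_L$ are continuous. Fix $t<c_L$ and $n\ge1$.

**Lemma 6.**

* *(a) Suppose $P(k)=1_{(-\infty,t]}(L(k))$ has rank at most $n$ everywhere. Let $N=n+\lfloor d/2\rfloor$; if the rank is less than $n$ somewhere, one may instead take $N=n+r$. Then there is a smooth family $S(k):\mathbb C^N\to\mathcal K$ with $P(k)S(k)\mathbb C^N=\operatorname{Ran}P(k)$ for all $k$.*
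* *(b) Suppose $P(k)=1_{(-\infty,t)}(L(k))$ has rank at least $n$ everywhere and more than $n$ somewhere. Let $N=n-r\ge1$. Then there is a smooth family $S(k):\mathbb C^N\to\mathcal K$ with $P(k)S(k)$ injective for all $k$.*

*Proof.* We first treat the set $\Sigma=\{k:\operatorname{rank}P(k)=n\}$. It equals $\{\mu_n\le t\}$ in (a) and $\{\mu_{n+1}\ge t\}$ in (b), so it is compact. It lies in the open set $\mathcal U=\{\mu_n<\mu_{n+1}\}$. Over $\mathcal U$, the first $n$ eigenvectors span a smooth bundle $\mathcal E$, which equals $\operatorname{Ran}P$ over $\Sigma$.

If $\Sigma\ne\mathbb T$, remove from $\mathcal U$ a point of $\mathbb T\setminus\Sigma$. Then $\mathcal U$ has no compact component. By (T1), it has the homotopy type of a complex of dimension at most $d-1\le2r+1\le 2|N-n|+1$. If $\Sigma=\mathbb T$, we are in case (a) with $N-n=\lfloor d/2\rfloor$, and $d\le2(N-n)+1$.

In both situations, (T2) gives a bundle map $\mathcal U\times\mathbb C^N\to\mathcal E$ of maximal rank. Multiply it by a cutoff equal to $1$ on $\Sigma$, and approximate uniformly by a smooth family $S_1$ on $\mathbb T$. Every sufficiently small uniform perturbation of $S_1$ has the required property on $\Sigma$.

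Off $\Sigma$ we use general position. There is a finite-dimensional subspace $\mathcal F\subset\mathcal K$ with $P(k)\mathcal F=\operatorname{Ran}P(k)$ for all $k$. Indeed, near each point $P$ is dominated by a smooth finite-rank spectral projection. The range of that projection at the given point works nearby, and we add these ranges over a finite cover.

Let $k_0\notin\Sigma$ and $n'=\operatorname{rank}P(k_0)$. On a neighbourhood $\mathcal V$ of $k_0$, the projection $\Pi(k)$ onto the first $n'$ eigenvectors is smooth, and $\Pi(k)\mathcal F=\operatorname{Ran}\Pi(k)$. After shrinking $\mathcal V$:

* in (a), $n'\le n-1$ and $P\le\Pi$ on $\mathcal V$;
* in (b), $n'\ge n+1$ and $\Pi\le P$ on $\mathcal V$.

In both cases $|N-n'|\ge r+1$, and it suffices that $\Pi S$ have maximal rank on $\mathcal V$. If $n'=0$, there is nothing to prove.

In a local trivialization, $(k,T)\mapsto\Pi(k)(S_1(k)+T)$ is a submersion from $\mathcal V\times\operatorname{Hom}(\mathbb C^N,\mathcal F)$ to the $n'\times N$ matrices. The matrices of nonmaximal rank form finitely many submanifolds, each of real codimension at least

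$$2(|N-n'|+1)\ge2r+4>d.$$

Their preimages have dimension less than that of $\operatorname{Hom}(\mathbb C^N,\mathcal F)$, so they project to a null set of $T$. Countably many sets $\mathcal V$ cover $\mathbb T\setminus\Sigma$. Take $S=S_1+T$, with $T$ small and outside all these null sets. ∎

**Lemma 7.** *Under the hypotheses of Lemma 6(a), let $t'<t$. There is a smooth family of isometries $w(k):\mathbb C^N\to\mathcal K$ such that*

$$f(L)=w\,f(w^*Lw)\,w^*$$

*for every bounded Borel $f$ vanishing on $[t',\infty)$.*

*Proof.* Let $P,S$ be as in Lemma 6(a), and let $P'=1_{(-\infty,t']}(L)$. Choose a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $(-\infty,t']$ and to $0$ on $[t,\infty)$. Put

$$X=\chi(L),\qquad G=XSS^*X+1-X^2 .$$

If $Gu=0$, then $Xu=u$ and $S^*u=0$. So $u$ lies in $\operatorname{Ran}P$ and is orthogonal to $PS\mathbb C^N=\operatorname{Ran}P$, which forces $u=0$. Since $G-1$ has finite rank, $G$ is invertible. It commutes with $P$.

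Set $Y_0=G^{-1}XS$, so that $PY_0=Y_0$. For $u\in\operatorname{Ran}P'$ we have $Gu=XSS^*u$, and hence $Y_0S^*u=u$.

Next, there is a smooth injective family $\iota(k):\mathbb C^N\to\ker P(k)$. To construct it, take a smooth $\tilde\chi$ equal to $1$ on $(-\infty,t]$ and to $0$ near $[c_L,\infty)$. Take constant isometries $\iota_l:\mathbb C^N\to\mathcal K$ tending weakly to zero. By compactness, $\sup_k\|\tilde\chi(L(k))\iota_l\|\to0$. So $\iota=(1-\tilde\chi(L))\iota_l$ works for large $l$.

Define

$$Y=Y_0+\iota(1-S^*Y_0).$$

If $Yz=0$, applying $P$ gives $Y_0z=0$, and then $\iota z=0$. Thus $Y$ is injective. Also $YS^*u=u$ for $u\in\operatorname{Ran}P'$. Therefore $w=Y(Y^*Y)^{-1/2}$ is a smooth isometry whose range contains $\operatorname{Ran}P'$.

The subspace $w^*\operatorname{Ran}P'$ reduces $w^*Lw$, and on it $w$ intertwines $w^*Lw$ with $L$. Its orthogonal complement is mapped by $w$ into $\ker P'$, so $w^*Lw\ge t'$ there. The identity follows. ∎

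### 4.2. Proof of Theorem 2(a)

Choose $\eta>0$ with $\max\lambda_j<a-2\eta$ (if $j\ge1$) and $\min\lambda_{j+\nu+1}>b+2\eta$. If $\min\lambda_{j+1}<a$, require also $\min\lambda_{j+1}<a-2\eta$. If $\max\lambda_{j+\nu}>b$, require also $\max\lambda_{j+\nu}>b+2\eta$. Put $J=(a-\eta,b+\eta)$.

Let $K(k)=\phi(H(k))$ as in (9), with $b_*>\max\lambda_{j+\nu+1}$. This family is smooth, and $K-c_K$ has finite rank for $c_K=b_*+1$. Its first $j+\nu+1$ eigenvalues are those of $H(k)$. It suffices to prove (3) with $K$ in place of $H$.

**Removing low-energy states.** Let $P_-=1_{(-\infty,a-2\eta)}(K)$, and let $\Pi(k)\le P_-(k)$ be any smooth family of orthogonal projections. Define

$$L=(1-\Pi)K(1-\Pi)+c_K\Pi .$$

This operator commutes with $P_-$ and $\Pi$. It equals $K$ on $\ker P_-$, equals $c_K$ on $\operatorname{Ran}\Pi$, and is less than $a-2\eta$ on $\operatorname{Ran}(P_--\Pi)$. Hence $f(L)=f(K)$ for $f$ vanishing outside $J$. Moreover,

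$$\operatorname{rank}1_{(-\infty,b+2\eta]}(L)\le n:=j+\nu-\operatorname{rank}\Pi,$$

with strict inequality somewhere if $\max\lambda_{j+\nu}>b$. Apply Lemma 7 with $t=b+2\eta$ and $t'=b+\eta$. It gives a model on $J$ with

$$N=n+\lfloor d/2\rfloor\ \text{ in general},\qquad N=n+r\ \text{ if }\max\lambda_{j+\nu}>b.\tag{16}$$

**A. No touching below.** Let $\Pi$ be the projection onto the first $j$ bands, which is smooth. Then $n=\nu$. Formula (16) settles case (G), and gives $N=\nu+r$ whenever $\max\lambda_{j+\nu}>b$.

**B. No touching above, and $\min\lambda_{j+1}<a$.** Let $\Pi'$ be the smooth projection onto the first $j+\nu$ bands. Put

$$L=-K\Pi'+c_L(1-\Pi'),\qquad c_L>-a+2\eta.$$

Then $f(-L)=f(K)$ for $f$ vanishing outside $J$. The projection $1_{(-\infty,-a+2\eta]}(L)$ has rank at most $\nu$, and less than $\nu$ somewhere. Lemma 7 with $t'=-a+\eta$ gives the model $(w,-w^*Lw)$, with $N=\nu+r$.

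Constructions A and B cover (M1). Indeed, touching above implies $\max\lambda_{j+\nu}>b$, and touching below implies $\min\lambda_{j+1}<a$. If there is no touching and (G) fails, at least one of these two inequalities still holds.

**C. Touching on both sides.** If $j\le r$, take $\Pi=0$. Otherwise, $P_-$ has rank at least $j$ everywhere and more than $j$ somewhere. Lemma 6(b) gives $S(k):\mathbb C^{j-r}\to\mathcal K$ with $P_-S$ injective.

Take a smooth $\chi\ge0$ that is positive exactly on $(-\infty,a-2\eta)$. Then $\chi(K)S$ is smooth and injective, with range in $\operatorname{Ran}P_-$. Let $\Pi$ be the projection onto its range.

In either case $n\le\nu+r$. Since $\max\lambda_{j+\nu}>b$, formula (16) gives $N\le\nu+2r$. ∎

## 5. Lower bounds

By (3), $w(k)$ maps $\ker(h(k)-\lambda)$ unitarily onto $\ker(H(k)-\lambda)$ for every $\lambda\in J$.

### Proof of Theorem 2(b)

Let $n_h(k,t)$ and $n_H(k,t)$ count the eigenvalues at most $t$ of $h(k)$ and $H(k)$. The difference $n_h-n_H$ does not depend on $t\in J$. It is locally constant in $k$, as one sees by choosing $t\in J$ that is not an eigenvalue. So it is a constant $D$.

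At a point where $\lambda_{j+1}\ge a$, take $t\in J$ with $t<a$. This gives $j+D\ge0$. At a point where $\lambda_{j+\nu}\le b$, take $t=b$. This gives $j+\nu+D\le N$. Hence $N\ge\nu$. ∎

### Proof of Theorem 2(c)

**Realizing a matrix family.** Let $g(k)$ be a smooth Hermitian $n\times n$ family with $\|g\|\le2$. Choose $n$ orthonormal functions in $C_c^\infty(\operatorname{int}E)$. Their translates define an isometry $V:\ell^2(\Gamma;\mathbb C^n)\to L^2(\mathbb R^d)$. Put

$$H_0=(1-VV^*)(3-\Delta)(1-VV^*)+VQ_0(g)V^* .$$

The operator $H_0-(3-\Delta)$ is symmetric and periodic. Its kernel is smooth and decays rapidly off the diagonal, with all derivatives. So its Weyl symbol is real, periodic and in $S^{-\infty}$. Below energy $3$, the eigenvalues and eigenbundles of $H(k)$ are those of $g(k)$. It therefore suffices to construct $g$. In all three cases we take $I=[-1,1]$.

A torus of dimension $e$ carries a line bundle whose first Chern class $\mathsf x$ satisfies $\mathsf x^{\lfloor e/2\rfloor}\ne0$ in rational cohomology. One takes the sum of the area classes of disjoint coordinate pairs. Adding a trivial bundle gives a rank $\nu$ bundle $\mathcal E$ with total Chern class $\mathrm c(\mathcal E)=1+\mathsf x$.

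If $\mathcal E$ embeds in the trivial bundle $\mathbb C^N$, its complement has total Chern class $(1+\mathsf x)^{-1}$. Chern classes vanish above the rank, so

$$N-\nu\ge\lfloor e/2\rfloor.\tag{17}$$

In each example below, we embed the indicated bundle smoothly in a trivial bundle and put $g=2$ on its orthogonal complement.

**Case (G).** Take $e=d$, and $g=0$ on $\mathcal E$. In any model $\ker h\cong\mathcal E$, so (17) gives $N\ge\nu+\lfloor d/2\rfloor$.

**Case (M1).** Write $\mathbb T=\mathbb T^{d-1}\times S^1$, with angle $\vartheta$ on $S^1$. Take $\mathcal E$ over $\mathbb T^{d-1}$, so that $\mathsf x^r\neq0$. Put $g=\frac32\cos\vartheta$ on $\mathcal E$. These bands leave $I$ and touch no others. Applying (17) on the slice $\vartheta=\pi/2$ gives $N\ge\nu+r$.

**Case (M2).** We pump the bundle $\mathcal E$ through the window repeatedly. This forces $r$ additional bands on each side.

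Keep $\mathcal E$ over $\mathbb T^{d-1}$. For $1\le i\le2r+3$, let $\mathcal E_i=\mathcal E$ if $i$ is odd, and let $\mathcal E_i$ be trivial of rank $\nu$ if $i$ is even. Choose smooth functions $g_i(\tau)$ that are strictly monotone on $[i-1,i]$ and constant on either side of it. For odd $i$, $g_i$ goes from $2$ to $-2$. For even $i$, it goes from $-2$ to $2$. On the orthogonal sum $\bigoplus_i\mathcal E_i$, put

$$g=\bigoplus_i g_i(\tau),\qquad \tau=(2r+3)\,\frac{1-\cos\vartheta}2 .$$

The lowest $j=(r+1)\nu$ eigenvalues are identically $-2$. The next $\nu$ move between $2$ and $-2$, and all the others equal $2$. So exactly $\nu$ bands meet $I$, and they touch on both sides.

Take any model and restrict it to $0\le\vartheta\le\pi$, which we parametrize by $\tau$. Let $\mathcal V_i^-$ and $\mathcal V_i^+$ be the negative and positive spectral bundles of $h$ over the slice $\tau=i$. Their sum is the trivial bundle $\mathbb C^N$.

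Let $i$ be odd, and let $\tau_i$ be the zero of $g_i$. For $i-1\le\tau\le\tau_i$, the matrix $h$ has no spectrum in $[-1,0)$, so $1_{(-\infty,0)}(h)$ is continuous there. For $\tau_i\le\tau\le i$, it has no spectrum in $(0,1]$, so $1_{(-\infty,0]}(h)$ is continuous there. At $\tau_i$, we have $\ker h\cong\mathcal E$. Homotopy invariance of bundles, and the reversed argument for even $i$, give

$$\mathcal V_i^-\cong\mathcal V_{i-1}^-\oplus\mathcal E\quad(i\text{ odd}),\qquad \mathcal V_{i-1}^-\cong\mathcal V_i^-\oplus\mathbb C^\nu\quad(i\text{ even}).$$

Let $n_0=\operatorname{rank}\mathcal V_0^-$. For $0\le l\le r$, it follows that

$$\operatorname{rank}\mathcal V_{2l}^-=n_0,\qquad \mathrm c(\mathcal V_{2l}^-)=\mathrm c(\mathcal V_0^-)(1+\mathsf x)^{l},$$

$$\operatorname{rank}\mathcal V_{2l+1}^+=N-n_0-\nu,\qquad \mathrm c(\mathcal V_{2l+1}^+)=\mathrm c(\mathcal V_0^-)^{-1}(1+\mathsf x)^{-l-1}.$$

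In each line, the $r$-th Chern class is a polynomial in $l$ of degree $r$, with leading coefficient $(\pm\mathsf x)^r/r!\ne0$. It cannot vanish at all of $l=0,\dots,r$. Therefore $n_0\ge r$ and $N-n_0-\nu\ge r$. Adding these inequalities gives $N\ge\nu+2r$. ∎
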